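\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\begin{document}
\title[Self-similar collapse for Euler--Riesz]
{The Isothermal Euler--Riesz System:\\
Smooth Self-Similar Collapse and Rotating Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many smooth self-similar collapsing solutions of the
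attractive isothermal Euler--Riesz system in dimensions $d=2,3$, for every
potential $|x|^{-\alpha}$ with $d-2<\alpha\le d-1$. This includes the
razor-thin self-gravitating disk. For the disk we also obtain infinitely many
rotating solutions at each sufficiently small ratio of vorticity to density.
Every profile crosses one sonic point, and the central densities are
asymptotically geometric. The profile equation is nonlocal. We solve it by
combining a fixed-point construction of monotone equilibria with an exact
factorization of the linearized transonic operator.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study an isothermal gas in $\R^d$ whose particles attract one another
through a Riesz potential,
\begin{equation}\label{eq:ER}
\begin{gathered}
 \partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
 \partial_tu+u\cdot\nabla u+\nabla\log\rho+\cF[\rho]=0,\\
 \cF[\rho](x)=\gamma\alpha\operatorname{p.v.}\int_{\R^d}
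 \frac{x-x'}{|x-x'|^{\alpha+2}}\rho(x')\dd x'.
\end{gathered}
\end{equation}
Throughout,
\[
 d\in\{2,3\},\qquad 1\le m<2,\qquad \alpha=d-m,
\]
so the potential is a multiple of $-(-\Delta)^{-m/2}\rho$. The endpoint $m=2$
would be the Euler--Poisson system. The case $(d,m)=(3,1)$ is the Manev
interaction. The case $(d,m)=(2,1)$ is the \emph{thin disk}: a gas confined to
a plane and subject to ordinary Newtonian gravity. Multiplying $\rho$ by a
constant changes only $\gamma>0$. We choose $\gamma$ so that
$\rho=|x|^{-m}$, $u=0$ is a static solution.

The question is whether a smooth solution of \eqref{eq:ER} can collapse
self-similarly to infinite density, with inertia, pressure, and attraction in
balance. For a Newtonian sphere the answer is known to be positive
\cite{GHJ,San1}. The proofs use Newton's shell theorem, which reduces the
profile equation to ordinary differential equations. For the thin disk,
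similarity solutions have been computed in the theory of star formation since
the 1990s \cite{LS,SH}, but to our knowledge there has been no existence proof
for a smooth collapse. The shell theorem fails for every $m<2$. Gas in the
supersonic region then acts on the subsonic core, so a profile cannot be
constructed by integrating in the radius. When $m=1$, the nonlocal force
also enters the equation at the sonic point at top order.

This paper proves that smooth self-similar collapse occurs throughout the
range above, and that for the disk it also occurs with rotation.

\subsection{Profile equations and main results}

For $t<0$ put $y=|x|/(-t)$, and seek a solution in the form
\begin{equation}\label{eq:ansatz}
 \rho=(-t)^{-m}R(y),\qquad u=U(y)e_r+V(y)e_\theta,\qquad
 V(y)=\frac\kappa y\int_0^yR(r)r\dd r.
\end{equation}
The rotation parameter $\kappa$ is zero unless $(d,m)=(2,1)$. For the disk,
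the specific angular momentum in \eqref{eq:ansatz} is proportional to the
enclosed mass, as in \cite{SH}. It is therefore transported by the flow, and
the azimuthal equation follows from conservation of mass. The remaining
equations are
\begin{equation}\label{eq:profile}
 \bigl(y^{d-1}R\,(y+U)\bigr)'=\alpha y^{d-1}R,\qquad
 (y+U)U'-\frac{V^2}y+\frac{R'}R+\cF[R]\cdot e_r=0.
\end{equation}
A \emph{sonic point} is a point where $y+U=1$. Let $\xi$ be the unique positive
solution, provided by Lemma~\ref{lem:symbol}, of
\begin{equation}\label{eq:xi}
 \left|\frac{\Gamma(\frac{d+m}4+\frac{i\xi}2)}
 {\Gamma(\frac{d-m}4+\frac{i\xi}2)}\right|^2
 =\frac{\Gamma(\frac d2)\Gamma(1+\frac m2)}{\Gamma(\frac{d-m}2)}.
\end{equation}

\begin{theorem}[Smooth self-similar collapse]\label{thm:main}
Let $d\in\{2,3\}$, $1\le m<2$, and $\kappa=0$. There is a sequence of profiles
$(R_n,U_n)$, with $R_n>0$, for which \eqref{eq:ansatz} is a $C^\infty$ solution
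of \eqref{eq:ER} on $\R^d\times(-\infty,0)$. They have the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item At the origin, $U_n(y)=-\frac md y+O(y^3)$, and
\[
 \lim_{n\to\infty}\frac{R_{n+1}(0)}{R_n(0)}=e^{m\pi/\xi}.
\]
\item Each profile has exactly one sonic point $y_n$, and $y_n\to1$.
\item The limits $\rho_n^*=\lim_{y\to\infty}y^mR_n(y)\in(0,\infty)$ and
$u_n^*=\lim_{y\to\infty}U_n(y)\in\R$ exist, and $\rho_n^*\to1$.
\end{enumerate}
\end{theorem}

Thus the velocity stays bounded, the central density diverges like
$(-t)^{-m}$, and $\rho(x,t)\to\rho_n^*|x|^{-m}$ for $x\ne0$ as $t\uparrow0$.
To state the rotating result, set
\[
 \bar h=\frac2{1+\sqrt{1-4\kappa^2}}.
\]

\begin{theorem}[Rotating disks]\label{thm:disk}
Let $(d,m)=(2,1)$. There is $\kappa_0\in(0,1/2)$ such that, for every
$|\kappa|<\kappa_0$, the conclusions of Theorem~\ref{thm:main} hold with
$\xi$ replaced by a number $\xi_\kappa>0$ and with $\rho_n^*\to\bar h$.
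These solutions satisfy $\operatorname{curl}u=\kappa\rho$. For $\kappa\ne0$
their vorticity therefore blows up together with their density.
\end{theorem}

Like the spherical profiles of \cite{GHJ,San1}, these solutions have infinite
total mass. They are analogues of Hunter's solutions, with large central
density. We do not identify any of them with the profile computed in
\cite{SH}, and we make no assertion about stability or about $m<1$.

\subsection{Related work}

Self-similar collapse of an isothermal sphere was found numerically by Larson
\cite{Lar} and Penston \cite{Pen}. Hunter \cite{Hun} found further solutions
with increasing central density. Guo, Had\v zi\'c, and Jang \cite{GHJ}
constructed the Larson--Penston profile and, with Schrecker \cite{GHJS}, its
polytropic analogues. The closest result to ours is Sandine's construction of
Hunter profiles for Euler--Poisson \cite{San1,San2}. We follow the general plan
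of those papers, also used by Collot, Rapha\"el, and Szeftel \cite{CRS} for the
heat equation: a concentrated equilibrium is placed inside a singular
solution, and the oscillation of its tail selects the scale. In those works the
matching is performed on solutions of ordinary differential equations. The
same is true of the profile constructions for implosion without a force in
\cite{MRRS}; see \cite{CSV} for later developments.

The singular disk $\rho=1/|x|$ is due to Mestel \cite{Mes}. Li and Shu
\cite{LS} computed the self-similar collapse of magnetized thin disks, and Saigo
and Hanawa \cite{SH} computed that of rotating ones. For the Euler--Riesz
system, Choi and Jeong \cite{CJ} proved local well-posedness and finite-time
breakdown. Their breakdown criterion in the attractive isothermal case assumes
$\alpha\ge2$, and it does not describe the singularity. Finite-energy solutions
and the stability of Riesz stars are studied in \cite{CCCY,Cha}.

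The nonrotating equilibria solve the fractional Gelfand equation. Stability of
its singular solution is discussed in \cite{RO,HY}, a one-dimensional
fixed-point construction is given in \cite{LL}, and singularities in the case
$(d,m)=(2,1)$ are analyzed in \cite{YZ}. We prove the facts about equilibria
that we need. Reading asymptotics from the zeros of a Mellin symbol is a method
developed for fractional equations in \cite{ACD}. Our coercivity estimate is a
Mellin-transform form of the monotonicity argument of Frank, Lenzmann, and
Silvestre \cite{FLS}. Solving a difference equation for a Mellin transform by
a Cauchy integral is a classical Wiener--Hopf device, used for kinetic
equations in \cite{EMV}. The gain of regularity at the sonic point is an
elementary instance of a radial point estimate \cite{Vas}.

\subsection{Strategy of the proof}

In the variable $s=\log y$, the force is a Fourier multiplier and
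\eqref{eq:profile} becomes one scalar equation. Schauder's theorem on
decreasing densities gives a smooth equilibrium. Its monotonicity makes the
linearized static operator invertible. A duality argument then shows that the
oscillating term in its tail has nonzero amplitude. This argument replaces
uniqueness for an initial value problem, which is not available here.

The full linearization at the singular solution degenerates at the sonic
point. We reduce it exactly, by two Fourier multipliers, to multiplication by
$1-e^{2s}$. It follows that there is one solvability condition, and that this
condition does not vanish on the relevant complex exponential.

We then place the equilibrium at radius $e^{-L}$ and solve the nonlinear
equation up to one scalar defect. The defect is continuous in $L$, and its
leading term is a nonzero multiple of $e^{-\alpha L/2}\cos(\xi L+\theta_0)$.
Each of its zeros gives a profile.

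\subsection{Conventions and organization}

We fix the exponents
\[
 a=\frac m2,\qquad \delta=\frac\alpha8.
\]
They satisfy $0<\delta\le\frac14$, $\frac12\le a<1$, and, because $d\le3$,
\begin{equation}\label{eq:room}
 a<2-5\delta.
\end{equation}
Implicit constants never depend on $L$. We write $\langle z\rangle=1+|z|$.

Section~\ref{sec:log} derives the scalar equation.
Section~\ref{sec:static} constructs the equilibria, and
Section~\ref{sec:outer} solves the linear transonic problem.
Section~\ref{sec:glue} constructs the profiles.
Section~\ref{sec:reg} proves their regularity and completes the proofs of both
theorems. Appendix~\ref{app} establishes the properties of the force symbol.

\section{The equation in logarithmic variables}\label{sec:log}

This section sets up the multiplier calculus and rewrites \eqref{eq:profile}.
From now on a prime on a function of $s$ denotes $\partial=\partial_s$.

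\subsection{Weighted spaces and the force symbol}

Let $H^j_b=e^{bs}H^j(\R)$ and $L^2_b=H^0_b$. Let $H^j_{\uloc}$ have the norm
$\sup_{i\in\mathbb Z}\|f\|_{H^j(J_i)}$, where $J_i=(i-1,i+1)$. Sums and
intersections of spaces carry their usual norms.

Suppose $n(z)$ is holomorphic near the strip $b_1\le\Re z\le b_2$, and
$|n(z)|\lesssim\langle z\rangle^r$ there. For $b\in[b_1,b_2]$, the Fourier
multiplier $n(b+i\eta)$, conjugated by $e^{bs}$, defines
$n(\partial):H^j_b\to H^{j-r}_b$. By Cauchy's theorem these definitions agree
on intersections. Hence $n(\partial)$ is defined on $H^j_{b_1}+H^j_{b_2}$, and
$n(\partial)e^{zs}=n(z)e^{zs}$ for $b_1<\Re z<b_2$. If $r=0$ and the strip
contains $|\Re z|\le\delta$, a partition of unity and the bounds on
$H^j_{\pm\delta}$ give
\begin{equation}\label{eq:offdiag}
 \|n(\partial)f\|_{H^j(J_i)}
 \lesssim\sum_{i'}e^{-\delta|i-i'|}\|f\|_{H^j(J_{i'})}.
\end{equation}
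In that case $n(\partial)$ is bounded on $H^j_{\uloc}$.

Define $K=k(\partial)$ and $A=\alpha(\partial+\alpha)^{-1}$, where
\[
 k(z)=C_0\frac{\Gamma(\frac{\alpha+z}2)\Gamma(1-\frac z2)}
 {\Gamma(\frac{d+z}2)\Gamma(\frac{m-z}2)},\qquad
 Ah(s)=\alpha\int_0^\infty e^{-\alpha\tau}h(s-\tau)\dd\tau,
\]
and $C_0>0$ is determined by $k(0)=m$.

\begin{lemma}[The force symbol]\label{lem:symbol}
The function $k$ is holomorphic in $-\alpha<\Re z<2$ and bounded on closed
substrips. Moreover:
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\rho(x)=|x|^{-m}h(\log|x|)$ with $h$ smooth and bounded, then
$x\cdot\cF[\rho](x)=(Kh)(\log|x|)$.
\item $\Re k(z)>0$ for $0\le\Re z\le a$.
\item The quotient $k(z)/z$ is invariant under $z\mapsto-\alpha-z$, and its
imaginary part is integrable on $\Re z=a$.
\item The only zeros of $z+k(z)$ in $-\alpha<\Re z<m$ are
$-\alpha/2\pm i\xi$, and they are simple.
\end{enumerate}
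\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{The scalar equation}

Given $\phi(s)$, put
\begin{equation}\label{eq:recon}
 h=e^\phi,\qquad \omega=\frac{Ah}h,\qquad
 R=y^{-m}h,\qquad U=y(\omega-1).
\end{equation}
Then $V=\kappa Ah$. Since $y^{d-1}R(y+U)=y^\alpha Ah$, the first equation in
\eqref{eq:profile} holds identically. The identity
$\omega'=\alpha(1-\omega)-\omega\phi'$ gives
\begin{equation}\label{eq:Uy}
 \frac{\mathrm dU}{\mathrm dy}=-\frac{T(\phi)}\omega,\qquad
 T(\phi):=\omega^2\phi'-(\alpha-1)\omega(1-\omega).
\end{equation}
After multiplication by $y$, the second equation in \eqref{eq:profile} reads
\begin{equation}\label{eq:scalar}
 S(\phi)=e^{2s}T(\phi),\qquad
 S(\phi):=\phi'+Ke^\phi-m-\kappa^2(Ae^\phi)^2.
\end{equation}
Both $S$ and $T$ commute with translations. Solutions of $S(\phi)=0$ describe
equilibria of \eqref{eq:ER}.

The constant $\log\bar h$ satisfies $S=T=0$. The linearizations of $S$ and $T$
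at this constant are $P(\partial)$ and $D(\partial)$, where
\[
 P(z)=z+\bar hk(z)-\frac{2\kappa^2\bar h^2\alpha}{z+\alpha},\qquad
 D(z)=\frac{z(z+1)}{z+\alpha}.
\]
Equivalently, $D(\partial)\phi=\phi'-(\alpha-1)(\phi-A\phi)$.

For $\kappa=0$, and for the disk with $|\kappa|$ small, we have
\begin{equation}\label{eq:roots}
\begin{gathered}
 \Re P>0\ \text{ on }\Re z=a,\\
 P\text{ has exactly two zeros in }-5\delta\le\Re z\le a+\delta,
 \text{ both simple:}\\
 z_0=-4\delta+i\xi_\kappa\ \text{ and }\ \bar z_0,\qquad \xi_\kappa>0.
\end{gathered}
\end{equation}
For $\kappa=0$ this is Lemma~\ref{lem:symbol}, with $\xi_0=\xi$. For the disk,
$P$ changes by $O(\kappa^2)$ uniformly on the strip. By Rouch\'e's theorem there
remains one simple zero near each of $-\frac12\pm i\xi$, depending continuously
on $\kappa$, and there are no others. The function $(1+z)P(z)$ is real on the
real axis and invariant under $z\mapsto-1-z$. Each of the two zeros is
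therefore fixed by $z\mapsto-1-\bar z$, so its real part is $-\frac12$.

\section{Smooth equilibria and their tails}\label{sec:static}

This section constructs the core of the collapsing solutions. We first treat
$\kappa=0$, where monotonicity is available, and then add rotation.

\begin{proposition}[Equilibria]\label{prop:static}
Let $\kappa=0$, or let $(d,m)=(2,1)$ and $|\kappa|$ be sufficiently small.
There is a smooth solution $Q$ of $S(Q)=0$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $Q-m\min(s,0)$ and all derivatives of $Q$ are bounded, and
$Q-ms\in H^2_a$.
\item The linearization $\cI$ of $S$ at $Q$ is an isomorphism
$H^{j+1}_a\to H^j_a$ for every integer $j\ge0$.
\item There is a complex number $c\ne0$ such that
\begin{equation}\label{eq:tail}
 Q-\log\bar h-\Re(ce^{z_0s})\in H^j_{-5\delta}\qquad\text{for every }j.
\end{equation}
\end{enumerate}
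\end{proposition}

Parts (i) and (iii) imply, for $j\ge0$, $0\le\sigma\le4\delta$, and $s\in\R$,
\begin{equation}\label{eq:pointwise}
 |\partial^jQ'|+|\partial^j(e^Q-\bar h)|+|\partial^j(Ae^Q-\bar h)|
 \lesssim_j e^{-\sigma s}.
\end{equation}

\subsection{Existence in the class of decreasing densities}

\begin{lemma}\label{lem:exist}
There is a smooth positive radial function $R_*$ on $\R^d$ such that
\[
 \nabla\log R_*+\cF[R_*]=0,\qquad R_*(0)=1,\qquad
 R_*'(y)<0,\quad R_*(y)\lesssim y^{-m}\quad(y>0).
\]
\end{lemma}

\begin{proof}
For a bounded, radial, nonincreasing $\rho\ge0$ with $\rho\lesssim|x|^{-m}$, put
\[
 \Psi[\rho](x)=\gamma\int\bigl(|x-x'|^{-\alpha}-|x'|^{-\alpha}\bigr)\rho(x')\dd x'.
\]
Write $\rho$ as a superposition of indicators of the balls $B_r$ with respect
to the measure $\nu=-\mathrm d\rho$. Apply the divergence theorem to each ball.
It follows that $\Psi[\rho]$ is absolutely continuous in $y=|x|$, with
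\begin{equation}\label{eq:layer}
 -\frac{\mathrm d\Psi[\rho]}{\mathrm dy}
 =\gamma\int_0^\infty r^{m-1}\beta(y/r)\dd\nu(r),\qquad
 \beta(y)=\int_{\mathbb S^{d-1}}\frac{\theta_1\dd\theta}{|ye_1-\theta|^\alpha}.
\end{equation}
Pairing $\theta$ with its reflection in $\theta_1=0$ shows that $\beta$ has a
positive lower bound on each compact subset of $(0,\infty)$.

Consider the continuous, radial, nonincreasing functions
$\overline B_n\to[0,1]$, extended by zero. They form a closed convex subset of
$C(\overline B_n)$. By \eqref{eq:layer}, the map
$\rho\mapsto e^{\Psi[\rho]}|_{\overline B_n}$ preserves this set. It is
continuous with equicontinuous image, since $|x|^{-\alpha}$ is locally
integrable. Schauder's theorem gives a fixed point $\rho_n$, with $\rho_n(0)=1$.

Let $w=-\rho_n'/\rho_n$, which is positive almost everywhere on $(0,n)$. For
$r\le n$ and $r/2<y<r$, formula \eqref{eq:layer} gives
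\[
 w(y)\gtrsim r^{m-1}\rho_n(r)\int_{r/2}^rw.
\]
Integration in $y$ yields $r^m\rho_n(r)\lesssim1$, uniformly in $n$. By Helly's
theorem a subsequence converges pointwise to a function $R_*\lesssim y^{-m}$.
Dominated convergence gives $R_*=e^{\Psi[R_*]}$. A Riesz potential of order
$m\ge1$ locally maps $L^\infty$ to $C^{1/2}$ and $C^{j,1/2}$ to
$C^{j+1,1/2}$, while distant mass contributes a smooth function. Thus $R_*$ is
smooth. Finally, \eqref{eq:layer} gives $R_*'<0$.
\end{proof}

In the next two lemmas $\kappa=0$, $Q(s)=ms+\log R_*(e^s)$, and $h=e^Q$. Then
$h$ is bounded, $Q'<m$, and
\begin{equation}\label{eq:static}
 Q'=-K(h-1).
\end{equation}
We fix a smooth function $\vartheta$ equal to $0$ on $s\le0$ and to $1$ on $s\ge1$.

\begin{lemma}[Convergence to the singular solution]\label{lem:conv}
The function $Q$ satisfies Proposition~\ref{prop:static}\emph{(i)}, and
$Q\in H^j_{-3\delta}$ for every $j$.
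\end{lemma}

\begin{proof}
Alternating \eqref{eq:static} with $h'=hQ'$ gives $h,Q'\in H^j_{\uloc}$ for all
$j$. Suppose $Q$ is unbounded below on $s\ge0$. For large $n$, let $s_n$ be the
first positive point with $Q(s_n)=-n$. Then $Q'(s_n)\le0$. On the other hand,
$h(s_n+\cdot)\to0$ in $H^1_{\rm loc}$, so \eqref{eq:offdiag} gives
$Q'(s_n)=m-Kh(s_n)\to m$. This is a contradiction. Together with the
smoothness of $R_*$ at the origin, this proves (i).

Let $f=h-1$ and $f_n=f\mathbf 1_{[0,n]}$. Since $(e^Q-Q)'=-fKf$, the integrals
$\int_0^nfKf$ are bounded. By \eqref{eq:offdiag}, so are the integrals
$\int f_nKf_n$. Hence
\[
 \sup_n\int_\R\Re k(i\eta)\,|\widehat{f_n}(\eta)|^2\dd\eta<\infty.
\]
Let $\widehat\zeta\in C_c^\infty$. Lemma~\ref{lem:symbol}(ii) gives
$\zeta*(f\mathbf 1_{s>0})\in L^2$. This function is Lipschitz, so
$(\zeta*f)(s)\to0$ as $s\to+\infty$. Such convolutions approximate the
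Lipschitz function $f$ uniformly. Therefore $Q\to0$ at $+\infty$.

To obtain a rate, set $g=e^Q-1-Q$, so that $P(\partial)Q+Kg=0$. Let
$\vartheta_n=\vartheta(\cdot-n)$ and $w=\vartheta_nQ$. Then
$\vartheta_ng=b_nw$, where $b_n=\mathbf 1_{s>n}\,g/Q\to0$ uniformly. We have
\[
 P(\partial)w+K(b_nw)
 =-P(\partial)\bigl((1-\vartheta_n)Q\bigr)-K\bigl((1-\vartheta_n)g\bigr).
\]
The left side belongs to $L^2_a$, and the right side to $L^2_{-3\delta}$.
By \eqref{eq:roots}, $1/P$ is bounded and holomorphic on
$-3\delta\le\Re z\le a$. For large $n$, the Neumann series for
$(1+P(\partial)^{-1}Kb_n)^{-1}$ converges in both spaces. Since $w\in L^2_a$, it
follows that $w\in L^2_{-3\delta}$, and so $Q\in L^2_{-3\delta}$.
Equation \eqref{eq:static} then controls the derivatives inductively.
\end{proof}

\subsection{Invertibility of the static linearization}

\begin{lemma}\label{lem:inner}
The operator $\cI\psi=\psi'+K(h\psi)$ is an isomorphism $H^{j+1}_a\to H^j_a$
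and $H^{j+1}_a\cap H^{j+1}_{-3\delta}\to H^j_a\cap H^j_{-3\delta}$ for every
integer $j\ge0$.
\end{lemma}

\begin{proof}
Let $0\le\theta\le1$, $\psi\in H^1_a$, and $f=\psi'+\theta K(h\psi)$. Pair $f$
with $h\psi$ in $L^2_a$, whose weight is $e^{-ms}$. The term containing $K$ is
nonnegative by Lemma~\ref{lem:symbol}(ii). Integration by parts gives
\[
 \frac12\int(m-Q')h\psi^2e^{-ms}\dd s\le\langle f,h\psi\rangle_{L^2_a}.
\]
The coefficient $(m-Q')h$ is positive and tends to $m$ at $+\infty$. It is thus
bounded below on each half-line $s\ge-n$. Since $h\le e^{ms}$ and $a\ne0$,
\[
 \|\psi\|_{H^1_a}\lesssim\|\psi'\|_{L^2_a}
 \lesssim\|f\|_{L^2_a}+e^{-mn}\|\psi\|_{L^2_a}
 +C_n\|f\|_{L^2_a}^{1/2}\|\psi\|_{L^2_a}^{1/2}.
\]
Taking $n$ large gives $\|\psi\|_{H^1_a}\lesssim\|f\|_{L^2_a}$ uniformly in
$\theta$. The operator is invertible at $\theta=0$, so the method of continuity
makes it invertible at $\theta=1$. Higher regularity follows from the equation.

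For the second assertion write $P(\partial)\psi=f-K((h-1)\psi)$.
Multiplication by $h-1$ maps $H^j_b$ to $H^j_{b-\sigma}$ for
$0\le\sigma\le3\delta$. Finitely many applications of $P(\partial)^{-1}$
therefore lower the weight of $\psi$ from $a$ to $-3\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}

Denote the equilibrium just constructed by $Q_0$.

\medskip\noindent\textit{Step 1: Adding rotation.}
For the disk, set $\phi=Q_0+\vartheta\log\bar h+\psi$ with
$\psi\in H^2_a\cap H^2_{-3\delta}$. Since $Q_0$ is an equilibrium for
$\kappa=0$ and $S(\log\bar h)=0$,
\begin{align*}
 S(\phi)&=(\phi-Q_0)'+K(e^\phi-e^{Q_0})-\kappa^2(Ae^\phi)^2\\
 &=\phi'+K(e^\phi-\bar h)-\kappa^2(Ae^\phi+\bar h)A(e^\phi-\bar h).
\end{align*}
The first line shows that $(\kappa,\psi)\mapsto S(\phi)$ is $C^1$ with values
in $H^1_a$. The second shows the same with values in $H^1_{-3\delta}$.
Lemma~\ref{lem:inner} and the implicit function theorem give a solution $Q$
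for small $|\kappa|$, with $\psi$ continuous in $\kappa$. The equation bounds
all derivatives of $Q$ and gives $q:=Q-\log\bar h\in H^j_{-3\delta}$ for every
$j$. This proves (i). The linearization
\begin{equation}\label{eq:I}
 \cI\psi=\psi'+K(e^Q\psi)-2\kappa^2(Ae^Q)A(e^Q\psi)
\end{equation}
is norm continuous in $\kappa$ as an operator $H^1_a\to L^2_a$. This proves
(ii) for $j=0$, and the equation gives the other cases.

\medskip\noindent\textit{Step 2: The expansion.}
In all cases, with $g=e^q-1-q$,
\[
 P(\partial)q=-W,\qquad
 W=\bar hKg-\kappa^2\bar h^2\bigl(2Ag+(A(e^q-1))^2\bigr).
\]
The function $q$ belongs to $H^j_{-3\delta}\cap H^j_{-3\delta/2}$ and is bounded
above. Hence $W\in H^j_{-6\delta}\cap H^j_{-3\delta}$ for every $j$, and $W$ is
continuous in $\kappa$ in these spaces for $j=0$. Its transform
$\widetilde W(z)=\int e^{-zs}W\dd s$ is holomorphic in
$-6\delta<\Re z<-3\delta$ and decays rapidly on vertical lines. Move the
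inversion contour for $q$ to $\Re z=-5\delta$. By \eqref{eq:roots} and
Plancherel's theorem we obtain \eqref{eq:tail}, with
$c=-2\widetilde W(z_0)/P'(z_0)$. This number is continuous in $\kappa$.

\medskip\noindent\textit{Step 3: The amplitude is nonzero.}
It suffices to treat $\kappa=0$. Suppose $c=0$, so that $Q'\in H^1_{-5\delta}$.
Let $B$ be the multiplier with symbol $k(z)/z$ on $-\alpha<\Re z<0$.
Differentiating \eqref{eq:static} gives $\cI Q'=0$, and hence $Q'+B(hQ')=0$.
For $f\in C_c^\infty(\R)$, let $\psi=\cI^{-1}f'$. By Lemma~\ref{lem:inner},
$\psi\in H^1_{-3\delta}$, and so $\psi+B(h\psi)=f$.

The two weights add up to $-\alpha$. Parseval's identity and
Lemma~\ref{lem:symbol}(iii) therefore give
$\int e^{\alpha s}hQ'\,B(h\psi)=\int e^{\alpha s}h\psi\,B(hQ')$. Consequently,
\[
 \int e^{\alpha s}hQ'f\dd s=\int e^{\alpha s}h\psi\bigl(Q'+B(hQ')\bigr)\dd s=0.
\]
Since $f$ is arbitrary, $Q'\equiv0$. This contradicts $Q'(-\infty)=m$. \qed

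\section{The linear transonic problem}\label{sec:outer}

We now fix $\kappa$ for which \eqref{eq:roots} and
Proposition~\ref{prop:static} hold. This section solves the linearization of
\eqref{eq:scalar} at the singular solution, which is governed by
\[
 \cO=P(\partial)-e^{2s}D(\partial).
\]

\subsection{An exact factorization}

\begin{lemma}\label{lem:G}
There is a function $G$, holomorphic and without zeros near the strip
$a\le\Re z\le a+2$ and real on the real axis, such that
$|G(z)|\asymp\langle z\rangle^{(\alpha-1)/2}$ in this strip and
\begin{equation}\label{eq:diff}
 G(z)P(z)=G(z+2)D(z)\qquad(\Re z=a).
\end{equation}
\end{lemma}

\begin{proof}
The function $P(z)/z$ has no zeros in $|\Re z-a|\le\delta$ and tends to $1$ at
both ends of this strip. On $\Re z=a$ both $P(z)$ and $z$ have positive real
part. Thus $P(z)/z$ has a holomorphic logarithm $l(z)$ tending to zero at both
ends, and
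\[
 l(z)=\bar h\,k(z)/z+O(|z|^{-2}).
\]
By Lemma~\ref{lem:symbol}(iii), $\Im l$ is integrable on $\Re z=a$.

For $|b-a|\le\delta$ and $b<\Re z<b+2$, define
\[
 \Theta'(z)=\frac\pi8\int_\R
 \frac{l(b+i\eta)}{\sin^2\bigl(\frac\pi2(z-b-i\eta)\bigr)}\dd\eta.
\]
By Cauchy's theorem this does not depend on $b$. It defines a holomorphic
function on $a-\delta<\Re z<a+2+\delta$. Choosing $b$ with
$\delta\le\Re z-b\le2-\delta$ shows that it is bounded on $a\le\Re z\le a+2$.
Let $\Theta$ be its primitive with $\Theta(a+1)=0$. For $\Re z=a$, integrate
from $z$ to $z+1$ using $b=a-\delta$, and from $z+1$ to $z+2$ using
$b=a+\delta$. The residue theorem gives
\[
 \Theta(z+2)-\Theta(z)=\frac1{2i}
 \left(\int_{\Re w=a+\delta}-\int_{\Re w=a-\delta}\right)
 \frac{l(w)\dd w}{\sin\pi(w-z)}=l(z).
\]
On the middle line,
\[
 \frac{\mathrm d}{\mathrm d\tau}\Re\Theta(a+1+i\tau)
 =-\frac\pi8\int_\R\frac{\Im l(a+i\eta)}{\cosh^2(\frac\pi2(\tau-\eta))}\dd\eta,
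\]
which is integrable in $\tau$. Hence $\Re\Theta$ is bounded on the closed
strip. The function
\[
 G(z)=e^{\Theta(z)}\,\Gamma\Bigl(\frac{z+\alpha}2\Bigr)\Big/
 \Gamma\Bigl(\frac{z+1}2\Bigr)
\]
satisfies \eqref{eq:diff}, and Stirling's formula gives the two-sided bound.
\end{proof}

Since $G(\partial)e^{2s}=e^{2s}G(\partial+2)$, equation \eqref{eq:diff} says that
\begin{equation}\label{eq:factor}
 G(\partial)\,\cO\psi=(1-e^{2s})\,G(\partial+2)D(\partial)\psi,
 \qquad\psi\in H^j_a.
\end{equation}

\subsection{The solvability condition}

Put $k_*=\sup_\eta|k(i\eta)|$ and fix an integer $N\ge12k_*+45$. The size of
$N$ matters only in Lemma~\ref{lem:sonic}. Define the real Banach spaces
\[
 Y=H^N_a+H^N_{2-\delta},\qquad X=\{\psi\in H^N_a:(1-e^{2s})\psi'\in Y\},
\]
with $\|\psi\|_X=\|\psi\|_{H^N_a}+\|(1-e^{2s})\psi'\|_Y$. Membership in $Y$
imposes the weight $a$ at $-\infty$ and the weight $2-\delta$ at $+\infty$.
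In particular, $H^N_b\subset Y$ for $a\le b\le2-\delta$, and
$H^{N+1}_a\cap H^{N+1}_{-\delta}\subset X$. Also,
\begin{equation}\label{eq:embed}
 \|\psi'\|_{H^{N-1}_{-\delta}}+\|\psi\|_{H^N_{\uloc}}+\|\psi\|_{H^N_b}
 \lesssim\|\psi\|_X\qquad(\delta\le b\le a).
\end{equation}
Since $Y\subset H^N_a+H^N_{a+2}$, the formula $\ell(f)=(G(\partial)f)(0)$
defines a bounded functional on $Y$. Its complex-linear extension satisfies
\begin{equation}\label{eq:ell}
 \ell(e^{zs})=G(z)\ne0\qquad(a<\Re z<2-\delta).
\end{equation}
Set $\chi=e^{3s/2}/G(3/2)\in Y$, so that $\ell(\chi)=1$.

\begin{proposition}\label{prop:outer}
There is a bounded linear map $f\mapsto\psi_0$ from $Y$ to $X$ such that
$\cO\psi_0=f-\ell(f)\chi$.
\end{proposition}

\begin{proof}
We may assume $\ell(f)=0$. Put $r=(\alpha-1)/2$. Then $G(\partial)f$ belongs to
$H^{N-r}_a+H^{N-r}_{a+2}$ and vanishes at $s=0$. By Hardy's inequality and
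interpolation, division by a simple zero costs one derivative. Thus
$G(\partial)f/(1-e^{2s})\in H^{N-r-1}_a$. Since
$|G(z+2)D(z)|\asymp\langle z\rangle^{r+1}$ on $\Re z=a$, we may define
\[
 \psi_0=\bigl(G(\partial+2)D(\partial)\bigr)^{-1}
 \frac{G(\partial)f}{1-e^{2s}}\in H^N_a.
\]
Applying $G(\partial)^{-1}$ to \eqref{eq:factor} gives $\cO\psi_0=f$.

Let $w=D(\partial)\psi_0\in H^{N-1}_a$. The symbol $P-D$ is bounded on
$\Re z=a$, so
\[
 (1-e^{2s})w=f-(P-D)(\partial)\psi_0\in Y.
\]
In particular $w\in H^{N-1}_{-\delta}$. Finally,
$\psi_0'=w+(\alpha-1)(\partial+1)^{-1}w$, and the last term belongs to
$H^N_a\cap H^N_{-\delta}$. Hence $(1-e^{2s})\psi_0'\in Y$. All these norms are
bounded by a multiple of $\|f\|_Y$.
\end{proof}

\section{Construction of the profiles and selection of the scale}\label{sec:glue}

We combine the two linear theories, solve the nonlinear equation modulo
$\chi$, and then choose the size of the core to remove the defect. For large
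$L$, set
\[
 Q_L=Q(\cdot+L),\qquad h_L=e^{Q_L},\qquad\varepsilon=e^{-4\delta L}.
\]
To keep the sonic point at $s=0$, we solve
\begin{equation}\label{eq:normalized}
 S(\phi)=\mu^{-2}e^{2s}T(\phi),\qquad\mu:=\omega(0).
\end{equation}
If $\phi$ solves \eqref{eq:normalized}, then $\phi(\cdot+\log\mu)$ solves
\eqref{eq:scalar}.

\subsection{An approximate inverse}

Let $\cI_L$ be the linearization of $S$ at $Q_L$, and let
$B_L=\cI_L-P(\partial)$. Translation multiplies all the $H^j_a$ norms by the
same factor, so the norm of $\cI_L^{-1}:H^N_a\to H^{N+1}_a$ is independent of
$L$. By \eqref{eq:I} and \eqref{eq:pointwise},
\begin{equation}\label{eq:BL}
 \|B_L\psi\|_{H^N_{b-\sigma}}\lesssim e^{-\sigma L}\|\psi\|_{H^N_b}
 \qquad(\delta\le b\le a,\quad0\le\sigma\le2\delta).
\end{equation}

\begin{lemma}\label{lem:parametrix}
There are linear maps $\mathcal S_L:Y\to X$ and $\mathcal E_L:Y\to Y$, with
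$\|\mathcal S_L\|\lesssim1$ and $\|\mathcal E_L\|\lesssim e^{-2\delta L}$, such that
\[
 \bigl(\cI_L-e^{2s}D(\partial)\bigr)\mathcal S_Lf=f-\ell(f)\chi-\mathcal E_Lf.
\]
\end{lemma}

\begin{proof}
Take $\psi_0$ from Proposition~\ref{prop:outer}, and put
\[
 \psi_1=-\cI_L^{-1}B_L\psi_0,\qquad \mathcal S_Lf=\psi_0+\psi_1,\qquad
 \mathcal E_Lf=e^{2s}D(\partial)\psi_1.
\]
The identity follows by substitution, and
$\|\psi_1\|_{H^{N+1}_a}\lesssim\|f\|_Y$. Now write
$P(\partial)\psi_1=-B_L(\psi_0+\psi_1)$. By \eqref{eq:roots},
\eqref{eq:embed}, and \eqref{eq:BL}, finitely many applications of
$P(\partial)^{-1}$ give $\|\psi_1\|_{H^{N+1}_\delta}\lesssim\|f\|_Y$. One more,
with $b=\delta$ and $\sigma=2\delta$, gives
$\|\psi_1\|_{H^{N+1}_{-\delta}}\lesssim e^{-2\delta L}\|f\|_Y$.
Both bounds follow.
\end{proof}

\subsection{The nonlinear terms}

For $\phi=Q_L+\psi$, define
\[
 \cN_1=S(\phi)-\cI_L\psi,\qquad \cN_2=\mu^{-2}T(\phi)-D(\partial)\phi,\qquad
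 \cN(\psi)=e^{2s}\cN_2-\cN_1.
\]

\begin{lemma}\label{lem:nonlinear}
Fix $M>0$. For large $L$, the map $\cN$ sends the ball
$\|\psi\|_X\le M\varepsilon$ into $Y$ with Lipschitz constant
$O(e^{-\delta L})$, and $\|\cN(0)\|_Y\lesssim\varepsilon e^{-\delta L}$.
\end{lemma}

\begin{proof}
\textit{Step 1: Product estimates.}
Introduce the spaces
\[
 Z=(1+e^{-\delta s})H^N_{\uloc},\qquad
 E=e^{-4\delta s}H^N_{\uloc}+H^N_{-\delta}.
\]
We claim that
\begin{align}
 \|e^{2s}gw\|_Y&\lesssim\|g\|_Z\|w\|_E,\label{eq:prod1}\\
 \|e^{2s}g\psi'\|_Y&\lesssim\|g\|_Z\|\psi\|_X\qquad\text{if }g(0)=0.\label{eq:prod2}
\end{align}
By \eqref{eq:room}, the exponents $2-4\delta$ and $2-5\delta$ lie strictly
between $a$ and $2-\delta$. Together with $H^N_{2-2\delta}\subset Y$, this proves
\eqref{eq:prod1}. Away from $s=0$, \eqref{eq:prod2} follows from the definition
of $X$. Near zero we have $\psi,s\psi'\in H^N$, so $s\psi^{(N)}\in H^1$. Also
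$g/s\in H^{N-1}$. Thus $(g\psi')^{(N-1)}$ is the sum of
$(g/s)(s\psi^{(N)})$ and multiples of $g^{(i)}\psi^{(N-i)}$, $1\le i<N$. Each
term is a product of $H^1$ functions, which proves \eqref{eq:prod2}.

\medskip\noindent\textit{Step 2: Estimates for $\omega$.}
A dot denotes the derivative with respect to $\psi$ in a direction $\dot\psi$
with $\|\dot\psi\|_X=1$. Set $\Delta_\tau=\phi(\cdot-\tau)-\phi$ for
$\tau\ge0$. Then
\[
 \omega=\alpha\int_0^\infty e^{-8\delta\tau}e^{\Delta_\tau}\dd\tau.
\]
By Proposition~\ref{prop:static}(i), $\Delta_\tau$ is bounded above and
$\Delta_\tau'$ is bounded in $H^{N-1}_{\uloc}$, uniformly in $\tau$ and $L$.
The functions $e^{\theta\Delta_\tau}$, $0\le\theta\le1$, are therefore bounded in
$H^N_{\uloc}$. By Taylor's formula, so are
$(e^{\Delta_\tau}-1)/\Delta_\tau$ and
$(e^{\Delta_\tau}-1-\Delta_\tau)/\Delta_\tau^2$. Writing
$\Delta_\tau=-\int_0^\tau\phi'(\cdot-\tau')\dd\tau'$ and using
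\eqref{eq:pointwise} and \eqref{eq:embed}, we obtain
\begin{equation}\label{eq:Delta}
\begin{gathered}
 \|\Delta_\tau\|_Z\lesssim e^{-\delta L}e^{\delta\tau},\qquad
 \|\Delta_\tau\|_E\lesssim\varepsilon e^{4\delta\tau},\\
 \|\dot\Delta_\tau\|_E+\|\dot\Delta_\tau\|_{H^N_{\uloc}}\lesssim e^{\delta\tau}.
\end{gathered}
\end{equation}
Integration in $\tau$ gives
\begin{equation}\label{eq:omega}
\begin{gathered}
 \|\omega-1\|_Z\lesssim e^{-\delta L},\qquad
 \|\omega-1\|_E+|\mu-1|\lesssim\varepsilon,\\
 \|\omega\|_{H^N_{\uloc}}+\|\dot\omega\|_{H^N_{\uloc}}+\|\dot\omega\|_E\lesssim1.
\end{gathered}
\end{equation}
We also have $\|Q_L'\|_E\lesssim\varepsilon$.

\medskip\noindent\textit{Step 3: Conclusion.}
Put $g_1=\omega^2/\mu^2-1$ and $g_2=\omega/\mu^2-1$. Then
$\|g_i\|_Z\lesssim e^{-\delta L}$ and $\|\dot g_i\|_Z\lesssim1$. The definition
of $\mu$ gives $g_1(0)=\dot g_1(0)=0$. Direct calculation gives
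\begin{align*}
 \cN_2&=g_1(Q_L'+\psi')-(\alpha-1)\Bigl[g_2(1-\omega)
 -\alpha\int_0^\infty e^{-8\delta\tau}(e^{\Delta_\tau}-1-\Delta_\tau)\dd\tau\Bigr],\\
 \dot\cN_2&=g_1\dot\psi'+\dot g_1\psi'+\dot g_1Q_L'\\
 &\qquad-(\alpha-1)\Bigl[\dot g_2(1-\omega)-g_2\dot\omega
 -\alpha\int_0^\infty e^{-8\delta\tau}(e^{\Delta_\tau}-1)\dot\Delta_\tau\dd\tau\Bigr].
\end{align*}
Apply \eqref{eq:prod2} to the first two terms of $\dot\cN_2$, and
\eqref{eq:prod1} to the others. The integral converges by \eqref{eq:Delta}, and
we get $\|e^{2s}\dot\cN_2\|_Y\lesssim e^{-\delta L}$. At $\psi=0$,
\eqref{eq:prod1} likewise gives
$\|e^{2s}\cN_2\|_Y\lesssim\varepsilon e^{-\delta L}$.

Finally, with $g=h_L(e^\psi-1-\psi)$,
\[
 \cN_1=Kg-2\kappa^2(Ah_L)Ag-\kappa^2\bigl(A(h_L(e^\psi-1))\bigr)^2.
\]
This vanishes at $\psi=0$, and
$\|\dot\cN_1\|_{H^N_a}\lesssim\|\psi\|_{H^N_{\uloc}}\|\dot\psi\|_{H^N_a}
\lesssim\varepsilon$.
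\end{proof}

\subsection{The sign changes of the defect}

\begin{proposition}\label{prop:glue}
There are $L_n\to\infty$, with $L_{n+1}-L_n\to\pi/\xi_\kappa$, and functions
$\psi_n\in X$, with $\|\psi_n\|_X\lesssim e^{-4\delta L_n}$, such that
$Q_{L_n}+\psi_n$ solves \eqref{eq:normalized}.
\end{proposition}

\begin{proof}
Let $f_L=e^{2s}D(\partial)Q_L$. By \eqref{eq:tail} and \eqref{eq:room},
\begin{equation}\label{eq:fL}
 f_L=\Re\bigl(cD(z_0)e^{z_0L}e^{(z_0+2)s}\bigr)+O_Y(\varepsilon e^{-\delta L}).
\end{equation}
In particular, $\|f_L\|_Y\le C_1\varepsilon$. Consider the equation
\begin{equation}\label{eq:fixed}
 f=f_L+\mathcal E_Lf+\cN(\mathcal S_Lf).
\end{equation}
By Lemmas~\ref{lem:parametrix} and~\ref{lem:nonlinear}, its right side is a
contraction of the ball $\|f\|_Y\le2C_1\varepsilon$ for large $L$. The solution
satisfies $\|f-f_L\|_Y\lesssim\varepsilon e^{-\delta L}$.

The parameter $L$ enters \eqref{eq:fixed} only through $Q_L$, and
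$\partial_LQ_L=Q_L'$ is controlled with all its derivatives by
\eqref{eq:pointwise}. Hence $f_L$, $B_L$, $\cI_L^{-1}$, and $\Delta_\tau$ are
continuous in $L$ in the norms used above. The right side of \eqref{eq:fixed}
is thus continuous in $L$, and so is its fixed point.

With $\psi=\mathcal S_Lf$ and $\phi=Q_L+\psi$, we have
\[
 S(\phi)-\mu^{-2}e^{2s}T(\phi)
 =\bigl(\cI_L-e^{2s}D(\partial)\bigr)\psi-f_L-\cN(\psi)=-\ell(f)\chi.
\]
By \eqref{eq:ell} and \eqref{eq:fL},
\[
 \varepsilon^{-1}\ell(f)
 =\Re\bigl(c\,D(z_0)\,G(z_0+2)\,e^{i\xi_\kappa L}\bigr)+O(e^{-\delta L}).
\]
Here $c\ne0$ by Proposition~\ref{prop:static}, $D(z_0)\ne0$ because $z_0$ is
not real, and $G(z_0+2)\ne0$ by Lemma~\ref{lem:G}. Let $\theta_0$ be the
argument of their product. For all large $n$, the intermediate value theorem
gives a zero $L_n$ of $\ell(f)$ with
$\xi_\kappa L_n+\theta_0=(n+\frac12)\pi+o(1)$.
\end{proof}

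\section{Regularity and asymptotic behavior}\label{sec:reg}

It remains to show that these solutions define smooth flows. Fix
$\phi=Q_L+\psi$ from Proposition~\ref{prop:glue}, with $L=L_n$ large. We treat
the sonic point first, and then the origin and the far field.

\subsection{Smoothness across the sonic point}

Put $v=e^s\omega/\mu$. Equation \eqref{eq:normalized} reads
\begin{equation}\label{eq:sonic}
 (v^2-1)\phi'=F,\qquad
 F=Kh-m-\kappa^2(Ah)^2+(\alpha-1)\mu^{-2}e^{2s}\omega(1-\omega).
\end{equation}
The function $\omega$ is bounded by \eqref{eq:omega}. It has a positive lower
bound because $\phi'$ is bounded. For $s\le-L/2$ we have
$v\lesssim e^{-L/2}$. For $s\ge-L/2$, \eqref{eq:omega} gives
$|\omega-1|+|\omega'|\lesssim e^{-\delta L/2}$, so $v'>0$. Thus $v=1$ only at $s=0$.

\begin{lemma}\label{lem:sonic}
For large $L$, we have $\phi'\in H^j_{\uloc}$ for every $j$.
\end{lemma}

\begin{proof}
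Assume $\phi'\in H^{j-1}_{\uloc}$ for some $j\ge N$; this holds for $j=N$.
Then $h$, $\omega$, $v^2/(1+e^{2s})$, and $F/(1+e^{2s})$ belong to
$H^j_{\uloc}$. By \eqref{eq:sonic}, so does $\phi'$ outside any neighborhood of
zero. Let $J=(-1,1)$, and choose $\zeta\in C_c^\infty(J;[0,1])$ equal to one
near zero. It suffices to show that $w=\zeta\phi^{(j)}\in L^2(J)$ belongs to $H^1$.

We have $h^{(j)}-hw\in H^1_{\uloc}$, and $A$ gains one derivative. Modulo
$H^1(J)$, therefore,
\[
 \omega^{(j)}\equiv-\omega w,\qquad(v^2)^{(j)}\equiv-2v^2w,\qquad
 F^{(j)}\equiv K(hw)+pw,
\]
where $p=(\alpha-1)\mu^{-2}e^{2s}\omega(2\omega-1)$. Define
\[
 \cH_jg(s)=\int_0^1\theta^{j-1}g(\theta s)\dd\theta.
\]
Minkowski's inequality gives $\|\cH_j\|_{L^2(J)\to L^2(J)}\le(j-\frac12)^{-1}$.
Also $(\cH_jg)'=\cH_{j+1}g'$, and $(g/s)^{(j-1)}=\cH_jg^{(j)}$ if $g(0)=0$.
Both $F$ and $v^2-1$ vanish at zero. Set $q=(v^2-1)/s$, and differentiate
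$q\phi'=F/s$ exactly $j-1$ times. This gives $w=\mathcal Bw+w_0$, where
$w_0\in H^1_0(J)$ and
\[
 \mathcal Bw=\frac\zeta q
 \Bigl[\cH_j\bigl(K(hw)+pw\bigr)+2\phi'\,\cH_j(v^2w)\Bigr].
\]
Functions on $J$ are extended by zero before $K$ is applied.

For $L$ large, independently of $j$, the following bounds hold on $J$:
\[
 q\ge\tfrac12,\qquad h\le3,\qquad|p|\le10,\qquad v^2\le8,\qquad|\phi'|\le\tfrac1{16}.
\]
The norm of $\mathcal B$ on $L^2(J)$ is thus at most
$2(3k_*+11)/(j-\frac12)\le\frac12$, by the choice of $N$. The coefficients of
$\mathcal B$ are $C^1$, and $K$ commutes with $\partial$. Hence
\[
 \|(\mathcal Bg)'\|_{L^2}\le\tfrac12\|g'\|_{L^2}+C\|g\|_{L^2},\qquad g\in H^1_0(J).
\]
So $\mathcal B$ is also a contraction on $H^1_0(J)$ for the norm
$\|g'\|_{L^2}+4C\|g\|_{L^2}$. The unique $L^2$ solution of
$w=\mathcal Bw+w_0$ therefore lies in $H^1_0(J)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:disk}}

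Define $R$ and $U$ by \eqref{eq:recon}, applied to $\phi(\cdot+\log\mu)$. They
are smooth for $y>0$ and solve \eqref{eq:profile}. The only sonic point is
$y=1/\mu$, which tends to one by \eqref{eq:omega}. This proves (ii).

We have $\phi-ms-mL\in H^2_a$. Hence $R$ extends continuously to the origin, with
\[
 R(0)=\mu^me^{mL},
\]
and $R'(y)=O(y^{a-1})$ there. Since $a\ge\frac12$, the radial function $R$ is
locally $C^{1/2}$ on $\R^d$. In Cartesian coordinates, the definition of
$\omega$ and equation \eqref{eq:scalar} become
\begin{gather*}
 \omega(x)R(x)=\alpha\int_0^1R(\theta x)\theta^{d-1}\dd\theta,\\
 (1-|x|^2\omega^2)\nabla\log R
 =\bigl[m\omega^2-(\alpha-1)\omega(1-\omega)+\kappa^2\omega^2R^2\bigr]x-\cF[R].
\end{gather*}
If $R$ is locally $C^{j,1/2}$, so are $\omega$ and $\cF[R]$, because $\cF$ has
order $1-m\le0$. The second equation then gives $R\in C^{j+1,1/2}$ near the
origin. Thus $R$ and $\omega$ are smooth on $\R^d$, and so is the velocity profile
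\[
 Ue_r+Ve_\theta=(\omega-1)x+\kappa\omega R\,x^\perp.
\]
At $x=0$ we have $\omega=\alpha/d$, which gives $U=-\frac mdy+O(y^3)$. The
formula for $R(0)$ and Proposition~\ref{prop:glue} give the limiting ratio in (i).

By \eqref{eq:embed} and \eqref{eq:tail}, $\phi$ has a finite limit at
$+\infty$, equal to $\log\bar h+O(\varepsilon)$. Since $S(\phi)$ is bounded,
\eqref{eq:Uy} and \eqref{eq:scalar} give $U'(y)=O(y^{-2})$. This proves (iii).
Finally, for the disk, \eqref{eq:ansatz} gives $(yV)'/y=\kappa R$, which is
the identity $\operatorname{curl}u=\kappa\rho$. \qed

\appendix
\section{Properties of the force symbol}\label{app}

This appendix contains the proof of Lemma~\ref{lem:symbol}. Holomorphy is clear
from the formula for $k$. Stirling's formula gives
$k(z)=O(\langle z\rangle^{1-m})$ on closed substrips.

\medskip\noindent\textit{Proof of (i).}
For $-\alpha<\Re z<0$, the Riesz composition formula gives
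\[
 \int_{\R^d}\frac{|x'|^{z-m}}{|x-x'|^\alpha}\dd x'
 =C_{d,m}\frac{\Gamma(\frac{\alpha+z}2)\Gamma(-\frac z2)}
 {\Gamma(\frac{d+z}2)\Gamma(\frac{m-z}2)}|x|^z,\qquad C_{d,m}>0.
\]
Applying $-\gamma\,x\cdot\nabla$ produces a fixed positive multiple of
$k(z)|x|^z$. Mellin inversion proves (i), up to this multiple, for
$h\in C_c^\infty$. A partition of unity extends it to smooth bounded $h$: the
distant pieces are summable by \eqref{eq:offdiag} on one side and by absolute
convergence on the other. For $h=1$ our choice of $\gamma$ gives
$x\cdot\cF[\rho]=m=k(0)$, so the multiple is one.

\medskip\noindent\textit{Proof of (ii).}
For $0<\sigma<1$, let $g_\sigma(w)=\Gamma(w+\sigma)/\Gamma(w)$. On the line
$w=\frac{1-\sigma}2+i\eta$ we have $w+\sigma=1-\bar w$. The reflection formula
shows that $g_\sigma(w)$ is a positive multiple of $\sin\pi w$ there, so
\[
 \arg g_\sigma(w)=\arctan\bigl(\tan(\pi\sigma/2)\tanh\pi\eta\bigr).
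\]
The argument is harmonic to the right of this line, and bounded by Stirling's
formula. The maximum principle gives $|\arg g_\sigma(w)|<\pi\sigma/2$ for
$\Re w\ge(1-\sigma)/2$. Now
\[
 k(z)=C_0\,g_{1-a}\Bigl(\frac{m-z}2\Bigr)\Big/g_a\Bigl(\frac{\alpha+z}2\Bigr).
\]
If $0\le\Re z\le a$, both arguments lie in the required half-planes, since
$m-a=a$ and $\alpha\ge2-m\ge1-a$. Thus $|\arg k(z)|<\pi/2$.

\medskip\noindent\textit{Proof of (iii).}
The symmetry is visible in the formula
\[
 \lambda(z):=-\frac z{k(z)}=\frac2{C_0}
 \frac{\Gamma(\frac{d+z}2)\Gamma(\frac{m-z}2)}
 {\Gamma(\frac{\alpha+z}2)\Gamma(-\frac z2)}.
\]
For $m>1$, the function $k(z)/z$ is itself integrable on $z=a+i\eta$. For
$m=1$, Stirling's formula gives
$k(a+i\eta)=-iC_0\operatorname{sgn}\eta+O(|\eta|^{-1})$. Hence
$k(z)/z=-C_0/|\eta|+O(\eta^{-2})$, and the leading term is real.

\medskip\noindent\textit{Proof of (iv).}
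The function $k$ has no zeros in $-\alpha<\Re z<m$, so the equation to be
solved is $\lambda(z)=1$. Put $w=-(z+\alpha/2)^2$, $a_n=\alpha/2+2n$, and
$b_n=a_n+m$. The product formula for $\Gamma$ gives
\[
 \lambda(z)=\lambda_0\prod_{n\ge0}\frac{1+w/a_n^2}{1+w/b_n^2},\qquad
 \lambda_0=\frac{\alpha/2}{k(-\alpha/2)}.
\]
Each $g_\sigma$ is increasing on $(0,\infty)$. Hence
$k(-\alpha/2)>k(0)=m\ge\alpha/2$, and $0<\lambda_0<1$.

Since $a_n<b_n<a_{n+1}$, for $\Im w>0$ we have
\[
 0<\sum_{n\ge0}\bigl(\arg(w+a_n^2)-\arg(w+b_n^2)\bigr)<\pi.
\]
By this and its conjugate, $\lambda=1$ forces $w$ to be real. For real
$z\in(-\alpha,0)$ every factor of the product lies in $(0,1]$, so $\lambda<1$.
For $z\in[0,m)$ we have $\lambda\le0$. For $w>0$, the product has positive
derivative in $w$, and it tends to infinity by Stirling's formula. There is
therefore exactly one root $w=\xi^2>0$, and it is simple. Written at
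$z=-\alpha/2+i\xi$, the equation $\lambda=1$ is \eqref{eq:xi}. \qed

\begin{thebibliography}{99}
\bibitem{ACD} W.~Ao, H.~Chan, A.~DelaTorre, M.~A.~Fontelos, M.~d.~M.~Gonz\'alez,
and J.~Wei, \emph{On higher-dimensional singularities for the fractional Yamabe
problem: a nonlocal Mazzeo--Pacard program}, Duke Math. J. 168 (2019).
\bibitem{CCCY} J.~A.~Carrillo, S.~R.~Charles, G.-Q.~G.~Chen, and D.~Yuan,
\emph{Nonlinear stability and instability of finite-energy solutions of the
compressible Euler--Riesz equations with general pressure laws}, arXiv:2607.26782.
\bibitem{Cha} S.~R.~Charles, \emph{Nonlinear stability and instability of rotating
Riesz star solutions of the compressible Euler--Riesz equations}, arXiv:2607.27925.
\bibitem{CSV} J.~Chen, S.~Shkoller, and V.~Vicol, \emph{Smooth and stable Euler
implosions}, arXiv:2605.00808.
\bibitem{CJ} Y.-P.~Choi and I.-J.~Jeong, \emph{On well-posedness and singularity
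formation for the Euler--Riesz system}, J. Differential Equations 306 (2022).
\bibitem{CRS} C.~Collot, P.~Rapha\"el, and J.~Szeftel, \emph{On the stability of
type I blow up for the energy super critical heat equation}, Mem. Amer. Math.
Soc. 260 (2019).
\bibitem{EMV} M.~Escobedo, S.~Mischler, and J.~J.~L.~Vel\'azquez, \emph{On the
fundamental solution of a linearized Uehling--Uhlenbeck equation}, Arch. Ration.
Mech. Anal. 186 (2007).
\bibitem{FLS} R.~L.~Frank, E.~Lenzmann, and L.~Silvestre, \emph{Uniqueness of radial
solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{GHJ} Y.~Guo, M.~Had\v zi\'c, and J.~Jang, \emph{Larson--Penston
self-similar gravitational collapse}, Comm. Math. Phys. 386 (2021).
\bibitem{GHJS} Y.~Guo, M.~Had\v zi\'c, J.~Jang, and M.~Schrecker,
\emph{Gravitational collapse for polytropic gaseous stars: self-similar
solutions}, Arch. Ration. Mech. Anal. 246 (2022).
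\bibitem{Hun} C.~Hunter, \emph{The collapse of unstable isothermal spheres},
Astrophys. J. 218 (1977).
\bibitem{HY} A.~Hyder and W.~Yang, \emph{Classification of stable solutions to a
non-local Gelfand--Liouville equation}, arXiv:2003.03071.
\bibitem{LL} F.~P.~Lanz and E.~Lenzmann, \emph{Existence and uniqueness for the
fractional Gelfand equation in $\R$}, arXiv:2506.07577.
\bibitem{Lar} R.~B.~Larson, \emph{Numerical calculations of the dynamics of a
collapsing proto-star}, Mon. Not. R. Astron. Soc. 145 (1969).
\bibitem{LS} Z.-Y.~Li and F.~H.~Shu, \emph{Self-similar collapse of an isopedic
isothermal disk}, Astrophys. J. 475 (1997).
\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel, \emph{On the
implosion of a compressible fluid I: Smooth self-similar inviscid profiles},
Ann. of Math. 196 (2022).
\bibitem{Mes} L.~Mestel, \emph{On the galactic law of rotation}, Mon. Not. R.
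Astron. Soc. 126 (1963).
\bibitem{Pen} M.~V.~Penston, \emph{Dynamics of self-gravitating gaseous spheres III},
Mon. Not. R. Astron. Soc. 144 (1969).
\bibitem{SH} K.~Saigo and T.~Hanawa, \emph{Similarity solution for formation of a
circumstellar disk through the collapse of a flattened rotating cloud},
Astrophys. J. 493 (1998).
\bibitem{San1} E.~Sandine, \emph{Hunter self-similar implosion profiles for the
gravitational Euler--Poisson system}, arXiv:2310.18870.
\bibitem{San2} E.~Sandine, \emph{Hunter-type implosion profiles for
energy-supercritical polytropic equations of state}, arXiv:2508.05817.
\bibitem{Vas} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and
Kerr--de Sitter spaces}, with an appendix by S.~Dyatlov, Invent. Math. 194 (2013).
\bibitem{YZ} M.~Yang and S.~Zhao, \emph{Singularities of stationary solutions of the
planar Liouville equation involving the square root of the Laplacian},
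arXiv:2612.12737.
\end{thebibliography}
\end{document}
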